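\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Deleting diffeomorphisms]{Deleting diffeomorphisms on arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an infinite dimensional Banach space is $C^{p}$ diffeomorphic to the complement of each of its compact subsets exactly when the origin is the only common zero of some sequence of $C^{p}$ functions. This condition fails in $l_{\infty}(\omega_{2})$, which is therefore not $C^{1}$ diffeomorphic to the complement of a point.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{History of the Problem}

Removing a point from $\mathbb{R}^{n}$ changes its topology. In an infinite dimensional Banach space $X$ it does not: by work which began with Klee \cite{Kl}, $X\setminus K$ is homeomorphic to $X$ for every compact set $K$ (see \cite{BP}). In 1966 Bessaga \cite{B} showed that a point can be deleted from a Hilbert space by a $C^{\infty}$ diffeomorphism. Such maps soon became a basic tool in the theory of Hilbert manifolds (see e.g., \cite{BK}, \cite{We}), and it is natural to ask on which Banach spaces they exist.

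Several sufficient conditions are known. Dobrowolski \cite{D} proved that $X\setminus K$ is $C^{p}$ diffeomorphic to $X$, for all compact $K$, if $X$ has a non-complete $C^{p}$-smooth norm. This covers all separable spaces. Azagra \cite{A} for points, and Azagra and Dobrowolski \cite{AD} for compact sets, showed that any $C^{p}$-smooth norm will do, equivalent or not. Azagra and Montesinos \cite{AM} reached the same conclusion, even for weakly compact sets, in spaces with $C^{p}$-smooth partitions of unity. Later work has dealt with larger sets \cite{ADG} and with the analytic equivalence of open subsets of Hilbert spaces \cite{Wa}, again in spaces with a good supply of smooth functions.

This leaves the problem of characterizing the spaces from which compact sets can be smoothly deleted (see the introduction of \cite{AM}). As far as we know, it was not even decided whether \emph{every} infinite dimensional Banach space is diffeomorphic to the complement of a point. An obstruction is known in the real analytic category, for $c_{0}(\Gamma)$ with $\Gamma$ uncountable (see \cite{D}), but that space has $C^{\infty}$ deleting diffeomorphisms.

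We settle both questions. The first theorem says that compact sets can either be deleted, or else are removable singularities for all smooth maps.

\begin{theorem}
\label{T1}Let $X$ be an infinite dimensional, real Banach space and let $p\in\{1,2,\dots,\infty\}$. The following are equivalent.

\begin{enumerate}
\item[(i)] $X\setminus K$ is $C^{p}$ diffeomorphic to $X$ for every compact $K\subset X$.

\item[(ii)] $X\setminus\{0\}$ is $C^{p}$ diffeomorphic to $X$.

\item[(iii)] For some compact $K\subset X$, there is a $C^{p}$ map from $X\setminus K$ into a Banach space which has no $C^{p}$ extension to $X$.

\item[(iv)] There is a sequence of $C^{p}$ functions $f_{j}:X\rightarrow\mathbb{R}$ whose only common zero is the origin.
\end{enumerate}
\end{theorem}

The second theorem says that the removable case occurs. No set theoretic hypothesis beyond the usual axioms is involved.

\begin{theorem}
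\label{T2}Let $X$ be a real Banach space containing an isomorphic copy of $l_{\infty}(\omega_{2})$, and let $K\subset X$ be compact and non-empty. Then for $1\leq p\leq\infty$, every $C^{p}$ map from $X\setminus K$ into a Banach space has a $C^{p}$ extension to $X$. In particular, $X\setminus K$ is not $C^{1}$ diffeomorphic to $X$, nor to a closed submanifold of any Banach space.
\end{theorem}

Our construction of deleting diffeomorphisms starts from the key lemma of Fry and Keener \cite[Lemma 3]{FK}, which has its roots in \cite{Ku} and \cite{F}. They take cut-off functions on $l_{\infty}^{n}$ with a common Lipschitz constant, arranged so that one early coordinate can switch off all the later functions, and convolve them with weighted Gaussians. They then substitute translates of a separating polynomial for the coordinates. We substitute linear functionals, which every space has. The result is a function $\tau$ which reads off the parameter of a bounded, infinitely long curve, with bounded error on a tube of fixed width. With $\tau$ we fold an unbounded tube into a small neighbourhood of $K$, and by repeating this we push $K$ to infinity. Bounded twisted tubes were used earlier in \cite{AJ}, and infinite compositions of diffeomorphisms in \cite{We} and \cite{AM}.

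Theorem \ref{T2} needs a further ingredient of a different kind: a $C^{1}$ function on $l_{\infty}(\omega_{2})$ takes the same value at $0$ and at all but $\aleph_{1}$ of the unit vectors. For this we prove a covering form of Rosenthal's disjointness lemma \cite{R}, using an argument of Shelah \cite{S}, and combine it with Haar's differential inequality \cite{H}.

\subsection{Basic Definitions}

All Banach spaces are real, derivatives are Fr\'{e}chet derivatives, and functions are real-valued. For $A\subset X$ we put $B_{\delta}(A)=\{x:\operatorname{dist}(x,A)<\delta\}$. The support of a function $\rho$ is the closure of $\{\rho\neq0\}$, and a \textit{bump} is a non-zero function with bounded support. The unit vectors of $l_{\infty}(\Gamma)$ are written $e_{\gamma}$, and $1_{A}$ is the indicator function of $A$. We write $t^{+}=\max\{t,0\}$. Throughout, $\zeta:\mathbb{R}\rightarrow[0,1]$ is a fixed $C^{\infty}$ function with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$.

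An ordinal is identified with the set of its predecessors, and $\omega_{n}$ is the first ordinal of cardinality $\aleph_{n}$. A subset of $\omega_{2}$ is bounded if and only if it has at most $\aleph_{1}$ elements. A \textit{club} is a closed, unbounded subset of $\omega_{2}$, and $S$ denotes the set of ordinals below $\omega_{2}$ of cofinality $\omega$. We use the following standard facts (see \cite[Chapter 8]{J}).

\begin{itemize}
\item Every club meets $S$, and an intersection of at most $\aleph_{1}$ clubs is a club.

\item If $C_{j}$, $j<\omega_{2}$, are clubs, so is their \textit{diagonal intersection} $\{\gamma:\gamma\in C_{j}\text{ for all }j<\gamma\}$.

\item Given at most $\aleph_{1}$ maps from finite powers of $\omega_{2}$ to $\omega_{2}$, the set of ordinals closed under all of them contains a club.
\end{itemize}

\noindent The \textit{diagonal union} of sets $A_{j}\subset\omega_{2}$, $j<\omega_{2}$, is
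\[
\nabla_{j}A_{j}=\{\gamma<\omega_{2}:\gamma\in A_{j}\text{ for some }j<\gamma\}.
\]
By a \textit{measure} we mean a finite, non-negative, finitely additive set function defined on all subsets of $\omega_{2}$. Each $\nu\in l_{\infty}(\omega_{2})^{\ast}$ gives a measure
\[
|\nu|(A)=\sup\{\nu(x):\|x\|\leq1,\ x=0\text{ off }A\}.
\]
In particular, $\nu(e_{\gamma})=0$ for all but countably many $\gamma$.

\medskip

Section 2 collects the tools, and Section 3 contains the constructions. Sections 2.1, 2.2 and 3.3 are needed only for Theorem \ref{T2}.

\section{Preliminary Results}

\subsection{Measures on $\omega_{2}$}

Shelah proved that a normal, $\aleph_{3}$-saturated ideal on $\omega_{2}$ cannot concentrate on $S$ (see \cite[Chapter XIII]{S} and \cite[Chapter 23]{J}). The next lemma is an adaptation of his argument, which we give in full.

\begin{lemma}
\label{null}Let $m_{\gamma}$, $\gamma<\omega_{2}$, be measures vanishing on bounded sets, and call a set \emph{null} if every $m_{\gamma}$ vanishes on it. Then there are null sets $N_{j}$, $j<\omega_{2}$, and a club $C$ with $S\cap C\subset\nabla_{j}N_{j}$.
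\end{lemma}

\begin{proof}
Call $A\subset\omega_{2}$ \textit{small} if $A\cap S\cap C\subset\nabla_{j}N_{j}$ for some null sets $N_{j}$ and some club $C$. We must show that $\omega_{2}$ is small.

Null sets, sets which miss a club, and subsets of small sets are small. If $A_{i}$, $i<\omega_{2}$, are small, with witnesses $N_{ij}$ and $C_{i}$, then $\nabla_{i}A_{i}$ is small. Indeed, enumerate the $N_{ij}$ by a bijection $\omega_{2}\times\omega_{2}\rightarrow\omega_{2}$, and use a club of ordinals which are closed under this bijection and lie in the diagonal intersection of the $C_{i}$. A union of at most $\aleph_{1}$ sets agrees above $\omega_{1}$ with a diagonal union of them, so such a union of small sets is also small.

\medskip

\textit{Step 1.} For each non-empty $J\subset\omega_{3}$ with at most $\aleph_{2}$ elements, fix a surjection $\pi_{J}:\omega_{2}\rightarrow J$. Given any subsets $W_{\xi}$, $\xi<\omega_{3}$, of $\omega_{2}$, put $W(J)=\nabla_{j}W_{\pi_{J}(j)}$. Note that $W_{\xi}\setminus W(J)$ is bounded when $\xi\in J$. We claim that for each $\lambda<\omega_{3}$ there is $\lambda^{\prime}\in(\lambda,\omega_{3})$ such that
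\begin{equation}
W_{\xi}\setminus W([\lambda,\lambda^{\prime}))\text{ is small for all }\xi\geq\lambda.\label{sat}
\end{equation}

For $\xi>\lambda$ let $D_{\xi}=W_{\xi}\setminus W([\lambda,\xi))$. These sets have pairwise bounded intersections, so $\sum_{\xi}m_{\gamma}(D_{\xi})\leq m_{\gamma}(\omega_{2})$ for each $\gamma$. Hence at most $\aleph_{2}$ of them are not null, and we may choose $\lambda^{\prime}>\lambda$ so that $D_{\xi}$ is null for all $\xi\geq\lambda^{\prime}$. Write $V=W([\lambda,\lambda^{\prime}))$. For $\lambda\leq\xi<\lambda^{\prime}$ the set $W_{\xi}\setminus V$ is bounded, while for $\xi\geq\lambda^{\prime}$
\[
W_{\xi}\setminus V\subset D_{\xi}\cup\nabla_{j}\bigl(W_{\pi_{[\lambda,\xi)}(j)}\setminus V\bigr).
\]
So (\ref{sat}) follows by induction on $\xi$.

\medskip

\textit{Step 2.} Fix unbounded sets $E_{\xi}\subset\omega_{2}$, $\xi<\omega_{3}$, with pairwise bounded intersections. To obtain them, note that any $\aleph_{2}$ maps $\omega_{2}\rightarrow\omega_{2}$ are eventually strictly dominated by a single map. Hence there are $\aleph_{3}$ eventually different maps, and we transfer their graphs to $\omega_{2}$ by a bijection.

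Write each $\gamma\in S$ as an increasing union of countable sets $M_{i}^{\gamma}$, $i<\omega_{1}$, and put
\[
W_{\xi}^{i}=\{\gamma\in S:E_{\xi}\cap M_{i}^{\gamma}\text{ is cofinal in }\gamma\}.
\]
We claim that for each fixed $i$, the set $W_{\xi}=W_{\xi}^{i}$ is small for all large $\xi<\omega_{3}$.

By Step 1 we can choose intervals $J_{\alpha}=[\lambda_{\alpha},\lambda_{\alpha}^{\prime})$, $\alpha<\omega_{1}$, each satisfying (\ref{sat}) and lying above the preceding ones. Let $\lambda^{\ast}=\sup_{\alpha}\lambda_{\alpha}^{\prime}<\omega_{3}$. For $\xi\geq\lambda^{\ast}$ the set $W_{\xi}\setminus\bigcap_{\alpha}W(J_{\alpha})$ is small. So it is enough to show that $\bigcap_{\alpha}W(J_{\alpha})$ misses a club.

Enumerate the sets $E_{\xi}$, $\xi<\lambda^{\ast}$, in order type at most $\omega_{2}$. Each then meets the union of its predecessors in a bounded set. Thus there are $r(\xi)<\omega_{2}$ for which the sets $E_{\xi}\setminus r(\xi)$, $\xi<\lambda^{\ast}$, are pairwise disjoint. There is a club of ordinals $\gamma$ such that $r(\pi_{J_{\alpha}}(j))<\gamma$ for all $j<\gamma$ and $\alpha<\omega_{1}$. Suppose such a $\gamma$ lies in every $W(J_{\alpha})$. Then there are $\xi_{\alpha}\in J_{\alpha}$ with $\gamma\in W_{\xi_{\alpha}}$ and $r(\xi_{\alpha})<\gamma$. So the countable set $M_{i}^{\gamma}$ meets each of the $\aleph_{1}$ disjoint sets $E_{\xi_{\alpha}}\setminus r(\xi_{\alpha})$, which is impossible. This proves the claim.

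\medskip

\textit{Step 3.} Choose one $\xi$ for which all $W_{\xi}^{i}$, $i<\omega_{1}$, are small, and let $C^{\prime}$ be the club of limit points of $E_{\xi}$. If $\gamma\in S\cap C^{\prime}$, then $E_{\xi}$ contains a countable cofinal subset of $\gamma$, and this subset lies in some $M_{i}^{\gamma}$. Hence $S\cap C^{\prime}$ is contained in the small set $\bigcup_{i}W_{\xi}^{i}$, and so $\omega_{2}$ is small.
\end{proof}

Rosenthal's lemma \cite{R} gives one large set on which a bounded family of measures is almost diagonal. We need enough such sets to cover most of $S$.

\begin{lemma}
\label{cover}For any measures $\mu_{\gamma}$, $\gamma<\omega_{2}$, there are sets $A_{i}\subset\omega_{2}$, $i<\omega_{2}$, and a club $C$ such that for each $\gamma\in S\cap C$ there is $i<\gamma$ with
\[
\gamma\in A_{i}\quad\text{and}\quad\mu_{\gamma}(A_{i}\setminus\{\gamma\})=0.
\]
\end{lemma}

\begin{proof}
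The bounded, non-decreasing function $\beta\mapsto\mu_{\gamma}([0,\beta))$ on $\omega_{2}$ is constant from some $d(\gamma)>\gamma$ onwards. So the measures $m_{\gamma}(A)=\mu_{\gamma}(A\setminus d(\gamma))$ vanish on bounded sets. Let the sets $N_{j}$ and the club $C_{0}$ be given for them by Lemma \ref{null}. Let $C_{1}$ be a club of ordinals closed under $d$. Then $C_{1}$ misses the interval $(\gamma,d(\gamma))$ for every $\gamma$.

Next define $c:\omega_{2}\rightarrow\omega_{1}$ by recursion so that
\[
\mu_{\gamma}(\{\beta<\gamma:c(\beta)=c(\gamma)\})=0.
\]
This is possible since only countably many of the disjoint sets $\{\beta<\gamma:c(\beta)=k\}$, $k<\omega_{1}$, have positive $\mu_{\gamma}$ measure.

Consider a set $A=N_{j}\cap C_{1}\cap c^{-1}(k)$ and a point $\gamma\in A$. The part of $A$ below $\gamma$ has $\mu_{\gamma}$ measure zero by the choice of $c$. The part in $(\gamma,d(\gamma))$ is empty. The part from $d(\gamma)$ onwards has measure at most $m_{\gamma}(N_{j})=0$. Thus $\mu_{\gamma}(A\setminus\{\gamma\})=0$.

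Enumerate these sets by a bijection $\iota:\omega_{2}\times\omega_{1}\rightarrow\omega_{2}$. Any club $C\subset C_{0}\cap C_{1}$ whose elements $\gamma$ satisfy $\iota(\gamma\times\omega_{1})\subset\gamma$ is as required.
\end{proof}

\subsection{A differential inequality}

In finite dimensions the following is a case of Haar's uniqueness theorem \cite{H}. An ordering of Bishop--Phelps type replaces compactness.

\begin{lemma}
\label{haar}Let $Z$ be a Banach space and let $G:Z\times\mathbb{R}\rightarrow\mathbb{R}$ be $C^{1}$. Suppose that for all $a$ and $s$,
\[
G(a,0)=0\quad\text{and}\quad|\partial_{s}G(a,s)|\leq\|D_{a}G(a,s)\|_{Z^{\ast}}.
\]
Then $G(a,s)=0$ for all $a\in Z$ and $s\geq0$.
\end{lemma}

\begin{proof}
Otherwise, changing the sign of $G$ if necessary, we have $G(a_{0},s_{0})>\varepsilon s_{0}$ for some $a_{0}$ and some $s_{0},\varepsilon>0$. On $Z\times[0,s_{0}]$ write $(b,t)\preceq(a,s)$ if
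\[
\|a-b\|\leq2(s-t)\quad\text{and}\quad G(b,t)\geq G(a,s)-\varepsilon(s-t).
\]
This is a closed partial order. Given a chain, take a sequence in it whose second coordinates decrease to their infimum over the chain. The sequence is Cauchy, and its limit is a lower bound for the chain. By Zorn's lemma there is a minimal element $(a,s)\preceq(a_{0},s_{0})$. Since $G(a,s)>0$, we have $s>0$.

Choose $v\in Z$ with $\|v\|\leq2$ and $D_{a}G(a,s)v=\|D_{a}G(a,s)\|$. The derivative of $t\mapsto G(a+tv,s-t)$ at $0$ is non-negative. Hence $(a+tv,s-t)\preceq(a,s)$ for small $t>0$, contradicting minimality.
\end{proof}

\subsection{Shears and biorthogonal sequences}

Our diffeomorphisms will be composed of shears. These can be cut off by an arbitrary smooth function, with no bound on its derivative.

\begin{lemma}
\label{shear}Let $\chi:X\rightarrow[0,1]$ and $w:X\rightarrow X$ be $C^{p}$, and suppose that $w(x+sw(x))=w(x)$ for all $x\in X$ and $s\in\mathbb{R}$. Then there is a $C^{p}$ diffeomorphism $g$ of $X$ such that $g(x)=x$ if $\chi(x)w(x)=0$, and $g(x)=x+w(x)$ if $\chi=1$ on the segment $[x,x+w(x)]$.
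\end{lemma}

\begin{proof}
The trajectory of the vector field $\chi w$ through $x$ is $x+s(t)w(x)$, where $s^{\prime}=\chi(x+sw(x))$ and $s(0)=0$. As $\chi$ is bounded, it exists for all $t\in\mathbb{R}$. A complete $C^{p}$ vector field has a $C^{p}$ flow (see \cite[Chapter IV]{L}), and we let $g$ be the time one map.
\end{proof}

\begin{lemma}
\label{biorth}Let $X$ be infinite dimensional, let $F\subset X$ be a finite dimensional subspace, and let $X_{0}\subset X$ be a closed subspace of finite codimension. Then there are unit vectors $v_{k}\in X_{0}$ and a linear operator $T:X\rightarrow l_{\infty}$ with $\|T\|\leq12$, $T|_{F}=0$, and $Tv_{k}=e_{k}$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Take finitely many norm one functionals $x_{i}^{\ast}$ with $\max_{i}|x_{i}^{\ast}(y)|\geq\|y\|/2$ on $F$, and let $X_{1}=X_{0}\cap\bigcap_{i}\ker x_{i}^{\ast}$. For $y\in F$ and $x\in X_{1}$ we have $\|y\|\leq2\|x+y\|$, and so $\|x\|\leq3\|x+y\|$. By Mazur's theorem (see \cite[Section 1.a]{LT}), $X_{1}$ contains a normalized basic sequence $\{v_{k}\}$ with basis constant at most $2$. Its coefficient functionals have norm at most $4$. Extended by zero on $F$ they have norm at most $12$, and we take their Hahn--Banach extensions as the coordinates of $T$.
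\end{proof}

\section{Main Results}

We first note that condition (iv) of Theorem \ref{T1} follows from each of the hypotheses mentioned in the introduction. If $\varrho$ is a continuous norm which is $C^{p}$ away from $0$, take $f_{j}(x)=\zeta(j\varrho(x)-1)$. If $b$ is a $C^{p}$ bump with $b(0)\neq0$, take $f_{j}(x)=b(jx)-b(0)$. So a bump suffices where partitions of unity were assumed before, as far as compact sets are concerned.

Theorem \ref{T2} applies to $l_{\infty}(\Gamma)$ whenever $|\Gamma|\geq\aleph_{2}$. It also applies to $l_{\infty}^{\ast\ast}$, because $l_{1}(\beta\mathbb{N})$ is complemented in $l_{\infty}^{\ast}$ and $|\beta\mathbb{N}|\geq\aleph_{2}$.

\subsection{The function $\tau$}

Define a $C^{\infty}$ curve $P:\mathbb{R}\rightarrow l_{\infty}$ by
\[
P(t)=\sum_{k\geq1}\zeta(2-2|t-k|)\,e_{k}.
\]
Then $P(t)=0$ for $t\leq0$, and for $t\leq1$ only the first coordinate can be non-zero. For $t\in[k,k+1]$ with $k\geq1$, only the coordinates $k$ and $k+1$ can be non-zero, and one of them equals $1$. The proof of the next lemma follows the method of \cite[Lemma 3]{FK}.

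\begin{lemma}
\label{tau}There is a real analytic function $\tau:l_{\infty}\rightarrow\mathbb{R}$ such that
\[
|\tau(y)-t^{+}|\leq2\quad\text{whenever }t\in\mathbb{R}\text{ and }\|y-P(t)\|_{\infty}\leq1/5.
\]
\end{lemma}

\begin{proof}
Let $\theta(r)=\min\{1,(5r-3)^{+}\}$ and $\theta_{0}(r)=\min\{1,(2-5r)^{+}\}$. Define $b_{n}:l_{\infty}^{n}\rightarrow[0,1]$ by
\[
b_{n}(y)=\min\{\theta(y_{n}),\,1-\theta(y_{n-1}),\,\theta_{0}(y_{1}),\dots,\theta_{0}(y_{n-2})\},
\]
where for $n=1$ only the first entry is present, and for $n=2$ only the first two. Each $b_{n}$ is $5$-Lipschitz, and
\begin{equation}
b_{n}(y)\neq0\quad\text{implies}\quad y_{n}>3/5\ \text{ and }\ y_{j}<2/5\text{ for }j\leq n-2.\label{supp}
\end{equation}
We regard functions of $n$ variables as functions of the first $n$ coordinates on $l_{\infty}$.

Suppose that $\|y-P(t)\|_{\infty}\leq1/5$. If $t\leq1$, then $b_{n}(y)=0$ for $n\geq2$. If $t\in[k,k+1]$ with $k\geq1$, then $b_{n}(y)=0$ for $n\notin\{k,k+1\}$, while
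\[
b_{k}(y)=\theta(y_{k}),\qquad b_{k+1}(y)=\min\{\theta(y_{k+1}),1-\theta(y_{k})\}.
\]
One of $\theta(y_{k})$ and $\theta(y_{k+1})$ equals $1$, so $b_{k}(y)+b_{k+1}(y)=1$. In both cases
\begin{equation}
\Bigl|\sum_{n}n\,b_{n}(y)-t^{+}\Bigr|\leq1.\label{rough}
\end{equation}

Now put $Q_{n}(z)=z_{n}^{2}+\sum_{j<n}2^{-j}z_{j}^{2}$, so that the last coordinate has full weight. Define entire functions on $\mathbb{C}^{n}$ by
\[
\varphi_{n}(z)=\frac{1}{I_{n}}\int_{\mathbb{R}^{n}}b_{n}(w)e^{-\kappa_{n}Q_{n}(z-w)}\,dw,\qquad I_{n}=\int_{\mathbb{R}^{n}}e^{-\kappa_{n}Q_{n}(w)}\,dw.
\]
As $b_{n}$ is Lipschitz, we can choose $\kappa_{n}\geq n^{2}$ so large that $|\varphi_{n}-b_{n}|\leq2^{-n}/n$ on $\mathbb{R}^{n}$. Let $\tau=\sum_{n}n\varphi_{n}$. The required estimate follows from (\ref{rough}). It remains to show that the series converges uniformly on a complex neighbourhood of each $y\in l_{\infty}$.

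Fix $y$, and let $x\in l_{\infty}$ satisfy $\|x-y\|_{\infty}<1/20$. There are $c>0$ and $n_{0}$, depending only on $y$, such that
\[
Q_{n}(x-w)\geq c\quad\text{whenever }n\geq n_{0}\text{ and }b_{n}(w)\neq0.
\]
Indeed, if $y_{j}\leq1/2$ for all $j$, then $w_{n}-x_{n}>1/20$ by (\ref{supp}), and we take $c=1/400$. If $y_{m}>1/2$ for some $m$, then $x_{m}-w_{m}>1/20$ for $n\geq m+2$, and we take $c=2^{-m}/400$. Hence for $n\geq n_{0}$
\[
\varphi_{n}(x)\leq\frac{e^{-\kappa_{n}c/2}}{I_{n}}\int_{\mathbb{R}^{n}}e^{-\kappa_{n}Q_{n}(w)/2}\,dw=2^{n/2}e^{-\kappa_{n}c/2}.
\]
For $v\in l_{\infty}$ we have $\operatorname{Re}Q_{n}(x+iv-w)\geq Q_{n}(x-w)-2\|v\|_{\infty}^{2}$. So if $\|v\|_{\infty}^{2}<c/8$ and $n\geq n_{0}$, then
\[
|\varphi_{n}(x+iv)|\leq e^{\kappa_{n}c/4}\varphi_{n}(x)\leq2^{n/2}e^{-cn^{2}/4}.
\]
This gives the uniform convergence, and so $\tau$ is analytic.
\end{proof}

Only the smoothness of $\tau$ is used below. A $C^{\infty}$ function on $l_{\infty}$ which is unbounded on the unit vectors is already provided by \cite{BJ}. Since $\tau(e_{k})\geq k-2$, Lemma \ref{tau} gives an analytic one; compare the question on bounding sets in \cite{BJL}.

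\subsection{The diffeomorphisms $H_{n}$}

In this section $X$ is infinite dimensional and $K\subset X$ is compact and non-empty. The cone $\mathbb{R}(K-K)$ is $\sigma$-compact, so by Baire's theorem there is a unit vector $u$ outside it. Fix $u^{\ast}\in X^{\ast}$ with $\|u^{\ast}\|=u^{\ast}(u)=1$, and put
\[
L=K+[0,\infty)u.
\]
We first fold a tube around $L$ into a neighbourhood of $K$.

\begin{lemma}
\label{fold}Let $\delta>0$, and let $\chi:X\rightarrow[0,1]$ be $C^{p}$ with $\chi=1$ on $B_{\delta}(L)$. Then there are a $C^{p}$ diffeomorphism $g$ of $X$ and $\delta^{\prime}\in(0,\delta)$ such that

\begin{enumerate}
\item[(i)] $g(x)=x$ if $x\in K$ or $\chi(x)=0$;

\item[(ii)] $g(B_{\delta^{\prime}}(L))\subset B_{\delta}(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\delta/9$. By the choice of $u$, the functionals vanishing at $u$ separate the points of $K$. The Stone--Weierstrass theorem gives a polynomial $R$ in finitely many such functionals with $|u^{\ast}+\eta/2-R|<\eta/2$ on $K$. Let $\sigma=u^{\ast}-R$, and let $X_{0}$ be the common kernel of $u^{\ast}$ and these functionals. Then
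\begin{equation}
\sigma(x+su+v)=\sigma(x)+s\qquad(x\in X,\ s\in\mathbb{R},\ v\in X_{0}).\label{sigma}
\end{equation}
By compactness there is $\delta^{\prime}\in(0,\eta/120)$ with $-\eta<\sigma<0$ on $B_{\delta^{\prime}}(K)$.

Let $F$ be the span of $u$ and a finite $(\eta/120)$-net of $K$, and take $T$ and $\{v_{k}\}$ from Lemma \ref{biorth}. Points of $B_{\delta^{\prime}}(K)$ lie within $\eta/60$ of $F$, so
\begin{equation}
Tu=0,\qquad\|Tz\|_{\infty}\leq\eta/5\quad\text{for }z\in B_{\delta^{\prime}}(K).\label{Tsmall}
\end{equation}
The curve $q(t)=\sum_{k}\zeta(2-2|t-k|)v_{k}$ lies in $X_{0}$, vanishes for $t\leq0$, and satisfies $\|q(t)\|\leq2$ and $Tq(t)=P(t)$. Put $\tau_{0}=\tau\cdot\zeta(\tau-2)$. Then $\tau_{0}\geq0$ everywhere, $\tau_{0}=0$ where $\tau\leq2$, and $|\tau_{0}-\tau|\leq3$ where $\tau\geq-2$. Define
\[
w_{1}(x)=\eta\,q(\sigma(x)/\eta),\qquad w_{2}(x)=-\eta\,\tau_{0}(Tx/\eta)\,u.
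\]
By (\ref{sigma}) and $Tu=0$, both maps satisfy the hypothesis of Lemma \ref{shear}. Let $g_{1}$ and $g_{2}$ be the diffeomorphisms obtained from them and $\chi$, and put $g=g_{2}\circ g_{1}$.

If $x\in K$, then $\sigma(x)<0$, so $w_{1}(x)=0$. Also $|\tau(Tx/\eta)|\leq2$ by (\ref{Tsmall}) and Lemma \ref{tau} with $t=0$, so $w_{2}(x)=0$. Now (i) follows from Lemma \ref{shear}.

For (ii), write $x\in B_{\delta^{\prime}}(L)$ as $x=z+su$ with $z\in B_{\delta^{\prime}}(K)$ and $s\geq0$. Put $t=\sigma(x)/\eta$. By (\ref{sigma}) we have $s/\eta-1<t<s/\eta$, and so $|t^{+}-s/\eta|\leq1$. The segment from $x$ to $x^{\prime}=x+\eta q(t)$ stays within $\delta^{\prime}+2\eta<\delta$ of $L$. Hence $g_{1}(x)=x^{\prime}$.

By (\ref{Tsmall}), the point $Tx^{\prime}/\eta=P(t)+Tz/\eta$ lies within $1/5$ of $P(t)$. So by Lemma \ref{tau}, the number $r=\eta\tau_{0}(Tx^{\prime}/\eta)\geq0$ satisfies
\[
|r-s|\leq(3+2+1)\eta=6\eta.
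\]
The segment from $x^{\prime}$ to $x^{\prime}-ru$ consists of points $z+\eta q(t)+s^{\prime}u$ with $s^{\prime}\geq-6\eta$. It therefore stays within $\delta^{\prime}+8\eta<\delta$ of $L$. Hence
\[
g(x)=x^{\prime}-ru=z+\eta q(t)+(s-r)u,
\]
and this point lies within $\delta^{\prime}+8\eta<\delta$ of $K$.
\end{proof}

The lemma applies equally to each translate of $K$, with the same $u$. We now iterate it.

\begin{lemma}
\label{delete}Let $\rho_{n}:X\rightarrow[0,1]$, $n\geq1$, be $C^{p}$ functions, each equal to $1$ on a neighbourhood of $K$, whose supports have intersection $K$. Then there is a $C^{p}$ diffeomorphism of $X\setminus K$ onto $X$ which fixes every zero of $\rho_{1}$.
\end{lemma}

\begin{proof}
Put $K_{n}=K+nu$, $L_{n}=L+nu$ and $c=2+\max_{K}|u^{\ast}|$. For $n\geq0$ we construct $C^{p}$ diffeomorphisms $H_{n}$ of $X$, $C^{p}$ functions $\chi_{n}:X\rightarrow[0,1]$, and numbers $\delta_{n}\in(0,1]$ such that
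\begin{equation}
H_{n}(K)=K_{n},\qquad\chi_{n}=1\text{ on }B_{\delta_{n}}(L_{n}).\label{ind}
\end{equation}
Let $H_{0}$ be the identity, $\chi_{0}=1$ and $\delta_{0}=1$.

Given stage $n$, use compactness to choose $\delta\in(0,\delta_{n}]$ with $\rho_{n+1}\circ H_{n}^{-1}=1$ on $B_{\delta}(K_{n})$. Apply Lemma \ref{fold} to $K_{n}$, $\chi_{n}$ and $\delta$, obtaining $g$ and $\delta_{n+1}=\delta^{\prime}$. Apply Lemma \ref{shear} to $\chi_{n}$ and the constant map $w=u$, obtaining a diffeomorphism $f$ with $f(y)=y+u$ on $B_{\delta_{n}}(L_{n})$. Define
\begin{align*}
H_{n+1} &  =f\circ g^{-1}\circ H_{n},\\
\chi_{n+1}(y) &  =\chi_{n}(y)\,\rho_{n+1}\bigl(H_{n+1}^{-1}(y)\bigr)\,\zeta\bigl(u^{\ast}(y)-n-1+c\bigr).
\end{align*}
Since $g$ fixes $K_{n}$, we have $H_{n+1}(K)=K_{n+1}$.

Let $y\in B_{\delta_{n+1}}(L_{n+1})$. The first factor of $\chi_{n+1}(y)$ equals $1$ because $L_{n+1}\subset L_{n}$, and the third equals $1$ by the choice of $c$. Also $f^{-1}(y)=y-u$ lies in $B_{\delta_{n+1}}(L_{n})$, so $g(f^{-1}(y))\in B_{\delta}(K_{n})$. Hence the second factor equals $1$ as well, and (\ref{ind}) holds for $n+1$.

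\medskip

Let $V_{n}=\{\chi_{n}>0\}$ and $U_{n}=H_{n}^{-1}(V_{n})$, so that $K\subset U_{n}$ and $V_{n+1}\subset V_{n}$. The map $f\circ g^{-1}$ above is the identity off $V_{n}$, and so carries $V_{n}$ onto itself. It follows that $U_{n+1}\subset U_{n}$ and that $H_{n+1}=H_{n}$ off $U_{n}$. For $n\geq1$ the definition of $\chi_{n}$ gives
\[
U_{n}\subset\{\rho_{n}>0\},\qquad V_{n}\subset\{u^{\ast}>n-c\}.
\]
Thus $\bigcap_{n}\overline{U}_{n}=K$ and $\bigcap_{n}\overline{V}_{n}=\emptyset$.

The open sets $X\setminus\overline{U}_{n}$ therefore increase to $X\setminus K$, and the open sets $X\setminus\overline{V}_{n}$ increase to $X$. Each of the diffeomorphisms $H_{n}:X\setminus\overline{U}_{n}\rightarrow X\setminus\overline{V}_{n}$ extends the preceding one. Together they define a $C^{p}$ diffeomorphism $H:X\setminus K\rightarrow X$. As $H=H_{1}$ off $U_{1}$, the map $H_{1}^{-1}\circ H$ is as required.
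\end{proof}

\subsection{Smooth functions on $l_{\infty}(\omega_{2})$}

The function $\tau$ distinguishes all but finitely many unit vectors of $l_{\infty}$ from the origin. The next lemma shows that it has no analogue on a sufficiently long index set.

\begin{lemma}
\label{const}Let $f:l_{\infty}(\omega_{2})\rightarrow\mathbb{R}$ be $C^{1}$. Then $f(e_{\gamma})=f(0)$ for all but at most $\aleph_{1}$ ordinals $\gamma<\omega_{2}$.
\end{lemma}

\begin{proof}
It is enough to find one such $\gamma$ for every $f$. Indeed, if the exceptional set $\Gamma$ had $\aleph_{2}$ elements, we could apply this to the restriction of $f$ to $l_{\infty}(\Gamma)$.

For $a\in l_{\infty}(\omega_{2})$ and $s\in\mathbb{Q}$, apply Lemma \ref{cover} to the measures
\[
\mu_{\gamma}=|Df(a+se_{\gamma})-Df(a)|,\qquad\gamma<\omega_{2}.
\]
This gives sets $A_{i}^{a,s}$ and a club $C^{a,s}$. Removing an initial segment from the club, we may assume that
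\begin{equation}
Df(a)e_{\gamma}=0\quad\text{for }\gamma\in C^{a,s}.\label{vanish}
\end{equation}

Define an increasing chain of $\mathbb{Q}$-linear subspaces $Z_{\alpha}\subset l_{\infty}(\omega_{2})$, $\alpha<\omega_{2}$, as follows. Let $Z_{0}=\{0\}$, and take unions at limit ordinals. Let $Z_{\alpha+1}$ be the rational span of $Z_{\alpha}$ and the indicator functions of the sets $A_{i}^{a,s}$ with $a\in Z_{\alpha}$, $s\in\mathbb{Q}$ and $i\leq\alpha$. Each $Z_{\alpha}$ has at most $\aleph_{1}$ elements, so
\[
C_{\alpha}=\bigcap\{C^{a,s}:a\in Z_{\alpha},\ s\in\mathbb{Q}\}
\]
is a club. Fix $\gamma\in S$ in the diagonal intersection of the $C_{\alpha}$. The closure $Z$ of $Z_{\gamma}$ is a Banach space, and we define a $C^{1}$ function on $Z\times\mathbb{R}$ by
\[
G(a,s)=f(a+se_{\gamma})-f(a).
\]

Let $a\in Z_{\gamma}$ and $s\in\mathbb{Q}$, and write $\nu=Df(a+se_{\gamma})-Df(a)$, so that $D_{a}G(a,s)=\nu|_{Z}$. Since $\gamma$ is a limit ordinal, $a\in Z_{\alpha}$ for some $\alpha<\gamma$, and hence $\gamma\in S\cap C^{a,s}$. So there is $i<\gamma$ such that $A=A_{i}^{a,s}$ contains $\gamma$ and $|\nu|(A\setminus\{\gamma\})=0$. Moreover $1_{A}\in Z_{\max\{\alpha,i\}+1}\subset Z$. Using (\ref{vanish}), we obtain
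\[
\partial_{s}G(a,s)=Df(a+se_{\gamma})e_{\gamma}=\nu(e_{\gamma})=\nu(1_{A})=D_{a}G(a,s)1_{A}.
\]
Thus $|\partial_{s}G|\leq\|D_{a}G\|_{Z^{\ast}}$ on $Z_{\gamma}\times\mathbb{Q}$, and by continuity on all of $Z\times\mathbb{R}$. Lemma \ref{haar} gives $G(0,1)=0$, that is, $f(e_{\gamma})=f(0)$.
\end{proof}

\subsection{Main Theorems}

We shall use the following observation twice. Let $K$ be a non-empty compact subset of an infinite dimensional space $X$, and let $h$ be a homeomorphism of $X\setminus K$ onto a closed subset of a Banach space. Then $h$ has no continuous extension to $X$. For if it had, take $x_{n}\notin K$ converging to a point of $K$. Then $h(x_{n})$ converges to $h(x)$ for some $x\notin K$, and so $x_{n}\rightarrow x$, a contradiction.

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (i) implies (ii), and (ii) implies (iii) by the observation above.

\medskip

(iv) implies (i). We may assume that $K\neq\emptyset$. The $C^{p}$ function
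\[
\psi_{n}(x)=\zeta\Bigl(2-n\sum_{j\leq n}f_{j}(x)^{2}\Bigr)
\]
equals $1$ on some open ball of radius $r_{n}$ about $0$. Choose a finite set $F_{n}\subset K$ with $K\subset B_{r_{n}}(F_{n})$, and put
\[
\rho_{n}(x)=1-\prod_{k\in F_{n}}\bigl(1-\psi_{n}(x-k)\bigr).
\]
Then $\rho_{n}=1$ on a neighbourhood of $K$. Suppose that $x$ lies in the support of every $\rho_{n}$. Then there are $k_{n}\in K$ with $\sum_{j\leq n}f_{j}(x-k_{n})^{2}\leq2/n$. If $k\in K$ is a cluster point of $\{k_{n}\}$, then $f_{j}(x-k)=0$ for all $j$, and so $x=k$. Hence Lemma \ref{delete} applies and gives (i).

\medskip

(iii) implies (iv). Suppose that (iv) fails. Then any countable family of $C^{p}$ functions on $X$ which vanish at $0$ has a second common zero. In particular, $X$ is not separable. Let $K$ be compact, $Y$ a Banach space, and $h:X\setminus K\rightarrow Y$ a $C^{p}$ map. We must extend $h$.

First let $Z\supset K$ be a closed, separable, infinite dimensional subspace of $X$. We claim that $h|_{Z\setminus K}$ has a $C^{p}$ extension to $Z$. The closed span $Y_{0}$ of $h(Z\setminus K)$ is separable, so there is a bounded operator $\Phi=\{y_{m}^{\ast}\}:Y\rightarrow l_{\infty}$ which is isometric on $Y_{0}$. Let $\{z_{n}\}\subset Z\setminus K$ be dense in $Z$, and let $\{x_{j}^{\ast}\}\subset X^{\ast}$ separate the points of $Z$.

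The compact set $K-z_{n}$ misses $0$, so some finite sum $\Sigma_{n}$ of squares of continuous linear functionals exceeds $2$ on it. The function $c_{n}=\zeta(2-\Sigma_{n})$ equals $1$ at $0$ and vanishes near $K-z_{n}$. Consider the countably many functions
\[
x_{j}^{\ast}(x),\qquad c_{n}(x)-1,\qquad c_{n}(x)\,y_{m}^{\ast}\bigl(h(z_{n}+x)-h(z_{n})\bigr),
\]
the last being extended by zero on $K-z_{n}$. They are $C^{p}$ on $X$ and vanish at $0$, so they have a common zero $v\neq0$. Then $v\notin Z$, so $Z+v$ misses $K$, and
\[
\Phi h(z_{n}+v)=\Phi h(z_{n})\quad\text{for all }n.
\]
The map $z\mapsto\Phi h(z+v)$ is $C^{p}$ on all of $Z$. By density it agrees with $\Phi h$ on $Z\setminus K$ and takes values in the closed subspace $\Phi(Y_{0})$. Composing it with $(\Phi|_{Y_{0}})^{-1}$ proves the claim.

Now let $j$ be an integer with $0\leq j\leq p$, and let $x_{n}\in X\setminus K$ converge to a point of $K$. Choose $Z$ as above, containing all the $x_{n}$, and so large that each of the countably many multilinear maps $D^{j}h(x_{n})-D^{j}h(x_{m})$ has the same norm as its restriction to $Z^{j}$. By the claim, $\{D^{j}h(x_{n})\}$ is Cauchy. As this holds for every such sequence, $D^{j}h$ has a continuous extension $h_{j}$ to $X$.

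For $j<p$, the identity
\[
h_{j}(b)-h_{j}(a)=\int_{0}^{1}h_{j+1}(a+t(b-a))(b-a)\,dt
\]
holds whenever the segment $[a,b]$ misses $K$. Any segment can be moved off $K$ by an arbitrarily small translation, in a direction outside the closed span of $K\cup\{a,b\}$. So by continuity the identity holds for all $a$ and $b$. Hence $Dh_{j}=h_{j+1}$, and $h_{0}$ is a $C^{p}$ extension of $h$. Thus (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $J:l_{\infty}(\omega_{2})\rightarrow X$ be an isomorphic embedding, and let $f_{j}$, $j\geq1$, be $C^{1}$ functions on $X$ which vanish at $0$. By Lemma \ref{const}, for each $j$ we have $f_{j}(Je_{\gamma})=0$ with at most $\aleph_{1}$ exceptions. So some $Je_{\gamma}\neq0$ is a common zero of all the $f_{j}$. Hence condition (iv) of Theorem \ref{T1} fails for every $p$, and so does condition (iii). This is the extension statement. The last assertion follows from it and the observation at the start of this section.
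\end{proof}

Our argument does not decide whether $l_{\infty}(\omega_{1})$ or $l_{\infty}/c_{0}$ satisfies the conditions of Theorem \ref{T1}.

\begin{thebibliography}{ADG}

\bibitem[A]{A} D. Azagra, \textit{Diffeomorphisms between spheres and hyperplanes in infinite-dimensional Banach spaces}, Studia Math. \textbf{125} (1997), 179--186.

\bibitem[AD]{AD} D. Azagra and T. Dobrowolski, \textit{Smooth negligibility of compact sets in infinite-dimensional Banach spaces, with applications}, Math. Ann. \textbf{312} (1998), 445--463.

\bibitem[ADG]{ADG} D. Azagra, T. Dobrowolski and M. Garc\'{\i}a-Bravo, \textit{Smooth approximations without critical points of continuous mappings between Banach spaces, and diffeomorphic extractions of sets}, Adv. Math. \textbf{354} (2019); arXiv:1811.07587.

\bibitem[AJ]{AJ} D. Azagra and M. Jim\'{e}nez-Sevilla, \textit{The failure of Rolle's theorem in infinite-dimensional Banach spaces}, J. Funct. Anal. \textbf{182} (2001), 207--226.

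\bibitem[AM]{AM} D. Azagra and A. Montesinos, \textit{On diffeomorphisms deleting weak compacta in Banach spaces}, Studia Math. \textbf{162} (2004), 229--244; arXiv:math/0208160.

\bibitem[B]{B} C. Bessaga, \textit{Every infinite-dimensional Hilbert space is diffeomorphic with its unit sphere}, Bull. Acad. Polon. Sci. S\'{e}r. Sci. Math. Astronom. Phys. \textbf{14} (1966), 27--31.

\bibitem[BP]{BP} C. Bessaga and A. Pe\l czy\'{n}ski, \textit{Selected Topics in Infinite-Dimensional Topology}, PWN, Warsaw, 1975.

\bibitem[BJ]{BJ} P. Bistr\"{o}m and J. A. Jaramillo, \textit{$C^{\infty}$-bounding sets and compactness}, Math. Scand. \textbf{75} (1994), 82--86.

\bibitem[BJL]{BJL} P. Bistr\"{o}m, J. A. Jaramillo and M. Lindstr\"{o}m, \textit{Algebras of real analytic functions: homomorphisms and bounding sets}, Studia Math. \textbf{115} (1995), 23--37.

\bibitem[BK]{BK} D. Burghelea and N. H. Kuiper, \textit{Hilbert manifolds}, Ann. of Math. \textbf{90} (1969), 379--417.

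\bibitem[D]{D} T. Dobrowolski, \textit{Smooth and $R$-analytic negligibility of subsets and extension of homeomorphisms in Banach spaces}, Studia Math. \textbf{65} (1979), 115--139.

\bibitem[F]{F} R. Fry, \textit{Approximation by functions with bounded derivative on Banach spaces}, Bull. Austral. Math. Soc. \textbf{69} (2004), 125--131.

\bibitem[FK]{FK} R. Fry and L. Keener, \textit{Approximation by Lipschitz, analytic maps on certain Banach spaces}, arXiv:0810.5600.

\bibitem[H]{H} A. Haar, \textit{Sur l'unicit\'{e} des solutions des \'{e}quations aux d\'{e}riv\'{e}es partielles}, C. R. Acad. Sci. Paris \textbf{187} (1928), 23--25.

\bibitem[J]{J} T. Jech, \textit{Set Theory}, third edition, Springer, Berlin, 2003.

\bibitem[Kl]{Kl} V. L. Klee, \textit{Convex bodies and periodic homeomorphisms in Hilbert space}, Trans. Amer. Math. Soc. \textbf{74} (1953), 10--43.

\bibitem[Ku]{Ku} J. Kurzweil, \textit{On approximation in real Banach spaces}, Studia Math. \textbf{14} (1954), 214--231.

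\bibitem[L]{L} S. Lang, \textit{Fundamentals of Differential Geometry}, Springer, New York, 1999.

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \textit{Classical Banach Spaces I}, Springer, Berlin, 1977.

\bibitem[R]{R} H. P. Rosenthal, \textit{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. \textbf{37} (1970), 13--36.

\bibitem[S]{S} S. Shelah, \textit{Proper Forcing}, Lecture Notes in Math. \textbf{940}, Springer, Berlin, 1982.

\bibitem[Wa]{Wa} Z. Wang, \textit{Whitney-type real-analytic approximation on Banach spaces I: the $C^{0}$ and $C^{1}$ cases}, arXiv:2611.12181.

\bibitem[We]{We} J. E. West, \textit{The diffeomorphic excision of closed local compacta from infinite-dimensional Hilbert manifolds}, Compositio Math. \textbf{21} (1969), 271--291.

\end{thebibliography}

\end{document}
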